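\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ \itshape}{\par\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Approximate medians imply a quadratic Dehn function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that groups with Chatterji's property $L_\delta$ have at most quadratic Dehn function, improving Elder's sub-cubic bound to the optimal one. The conclusion persists when the error in the medians grows like $r/(\log r)^{1+\alpha}$ with $\alpha>0$, and it fails for geodesic spaces when $\alpha=0$. We also show that $L_\delta$ groups are of type $F_\infty$.
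\end{abstract}

\maketitle

\section{Introduction}

Many of the spaces of geometric group theory share a property of trees: any three points admit a fourth which lies, at least approximately, between each two of them. This is so for hyperbolic spaces \cite{Gromov}, for the $1$-skeleta of CAT(0) cube complexes, for modular graphs \cite{CCHO}, and for injective metric spaces, on which mapping class groups act properly and coboundedly \cite{HHP}. The property was isolated by Chatterji \cite{Chatterji}, and it appears in work of Chatterji and Ruane on rapid decay \cite{ChatterjiRuane}.

\begin{defn}\label{defn.L}
Let $\delta\geq0$. A \emph{$\delta$-median} of points $x_1,x_2,x_3$ in a metric space is a point $t$ with
\[d(x_i,t)+d(t,x_j)\leq d(x_i,x_j)+\delta\qquad\text{for all }i\neq j.\]
The space is $L_\delta$ if every triple has a $\delta$-median. An \emph{$L_\delta$ group} is a group acting geometrically on a geodesic space that is $L_\delta$ for some $\delta$.
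\end{defn}

If a word metric on a group is $L_\delta$, then the corresponding Cayley graph, with its edges included, is $L_{\delta+2}$. So the definition covers the groups studied by Elder in \cite{Elder}. He proved that they are almost convex, and that their Dehn functions are bounded by $n^{\log 3/\log(3/2)}\approx n^{2.71}$. This left open whether the exponent can be lowered to $2$; see also the account of the property in \cite{Riley}. To our knowledge Elder's bound has not been improved since. Our main theorem settles the question.

\begin{thm}\label{thm.main}
Every $L_\delta$ group is finitely presented and has at most quadratic Dehn function.
\end{thm}

The example of $\ZZ^2$ shows that the bound is optimal. By the gap theorem for Dehn functions \cite{Gromov,Olshanskii,BowditchGap}, an $L_\delta$ group is therefore either hyperbolic or has Dehn function equivalent to $n^2$. In particular, none of the groups of Brady and Bridson \cite{BradyBridson} with isoperimetric exponent greater than $2$ is an $L_\delta$ group, however close to $2$ that exponent is.

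A quadratic bound was known under additional hypotheses. It holds for modular graphs, where the medians are exact \cite{CCHO}. It holds for coarse median spaces, which come with a coherent, coarsely Lipschitz choice of centres \cite{BowditchMedian}. It also holds for injective spaces, which carry a bicombing \cite{Lang}. Property $L_\delta$ provides neither exactness nor a coherent choice. The difficulty is that each use of a median costs $\delta$, and these costs add up when a loop is contracted step by step.

We deduce Theorem~\ref{thm.main} from a more precise statement, which is a coarse form of Lipschitz $1$-connectedness. An \emph{$(m,D)$-grid} in $X$ is a map $\{0,\dots,m\}^2\to X$ sending adjacent points to points at distance at most $D$. It \emph{spans} a loop if one side runs along the loop and the other three sit at the basepoint (Definition~\ref{defn.span}).

\begin{thm}\label{thm.grid}
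Let $X$ be a geodesic $L_\delta$ space. For every integer $j\geq0$, every loop in $X$ of length at most $\ell$ is spanned by a $(2^{j+1}-1,\;2^{-j}\ell+4\delta)$-grid.
\end{thm}

The proof halves the mesh of a grid repeatedly. In a hyperconvex space \cite{AronszajnPanitchpakdi} one would choose all the midpoints of edges first, and then find the centre of each square by intersecting four balls. Medians only allow us to intersect three. We therefore treat the squares one at a time, each receiving two midpoints from its predecessors and choosing the other two itself. The midpoints that a square passes on are exactly as good as those it received, so the error does not accumulate along the sweep. Errors made at earlier scales are halved together with the mesh.

\subsection*{Unbounded errors}
Let $\eta\colon[0,\infty)\to[0,\infty)$ be non-decreasing. We say that $X$ has \emph{median error $\eta$} if, for every $r$, each triple of diameter at most $r$ has an $\eta(r)$-median.

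\begin{thm}\label{thm.dini}\leavevmode
\begin{enumerate}
\item Let $X$ be a geodesic space with median error $\eta$, where $\int_1^\infty\eta(r)r^{-2}\,dr<\infty$. Then $X$ satisfies a coarse quadratic isoperimetric inequality, and every group acting geometrically on $X$ is finitely presented with at most quadratic Dehn function.
\item There are a constant $C$ and a geodesic space with median error $Cr/\log(r+2)$ which satisfies no coarse quadratic isoperimetric inequality.
\end{enumerate}
\end{thm}

Every asymptotic cone of the space in (2) has exact medians. So the existence of exact medians in the cones does not by itself account for Theorem~\ref{thm.grid}. We do not know an example as in (2) that admits a geometric group action.

\subsection*{Finiteness properties}
A quadratic Dehn function does not force higher finiteness properties: Stallings' group has one \cite{DERY} and is not of type $F_3$. Approximate medians do force them.

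\begin{thm}\label{thm.finiteness}
Every $L_\delta$ group is of type $F_\infty$.
\end{thm}

\subsection*{Structure of the paper}
Section~\ref{sec.background} fixes our conventions on fillings and Rips complexes, and translates medians into intersections of balls. The proofs are in Section~\ref{sec.proofs}. We treat Theorem~\ref{thm.grid} in Section~\ref{sec.subdivide}, Theorem~\ref{thm.main} in Section~\ref{sec.dehn}, Theorem~\ref{thm.dini} in Section~\ref{sec.dini}, and Theorem~\ref{thm.finiteness} in Section~\ref{sec.finite}.

\section{Background}\label{sec.background}

\subsection{Actions, loops, and fillings}
Throughout, $X$ is a geodesic metric space, not necessarily proper, and $B(x,r)$ is a closed ball. An isometric action of $G$ on $X$ is \emph{geometric} if some orbit $Go$ is coarsely dense and $\{g: d(o,go)\leq r\}$ is finite for every $r$. By the \v{S}varc--Milnor lemma, $G$ is then finitely generated and quasi-isometric to $X$.

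The \emph{Dehn function} of a finite presentation assigns to $n$ the least $N$ such that every word of length at most $n$ representing the identity is freely equal to a product of at most $N$ conjugates of relators and their inverses. Whether it is $O(n^2)$ does not depend on the finite presentation.

A \emph{loop of length at most $\ell$} will always be parametrised as a $1$-Lipschitz map $\gamma\colon[0,\ell]\to X$ with $\gamma(0)=\gamma(\ell)$. A \emph{$\lambda$-filling} of $\gamma$ is a finite cell decomposition of the disc together with a continuous map from its $1$-skeleton to $X$. The boundary of the disc must traverse $\gamma$, with pauses allowed, and the boundary of each face must map to a closed path of length at most $\lambda$. We say that $X$ satisfies a \emph{coarse quadratic isoperimetric inequality} if there are $\lambda$ and $A$ such that, for all $\ell\geq1$, every loop of length at most $\ell$ has a $\lambda$-filling with at most $A\ell^2$ faces.

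\begin{defn}\label{defn.span}
An $(m,D)$-grid $f\colon\{0,\dots,m\}^2\to X$ \emph{spans} a loop $\gamma\colon[0,\ell]\to X$ if the following hold.
\begin{itemize}
\item There are $0=t_0\leq\dots\leq t_m=\ell$ with $t_{i+1}-t_i\leq D$ and $f(i,0)=\gamma(t_i)$ for all $i$.
\item $f(0,i)=f(m,i)=f(i,m)=\gamma(0)$ for all $i$.
\end{itemize}
\end{defn}

For instance, $\gamma$ is spanned by the $(1,\ell)$-grid with constant value $\gamma(0)$.

\subsection{Medians and balls}
A geodesic space has exact medians if and only if any three pairwise intersecting balls have a common point; see for instance \cite[Proposition~2.1]{MieschPavon}. We need one direction of this, with an error term.

\begin{lemma}\label{lem.balls}
Suppose that $x_1,x_2,x_3\in X$ have a $\delta$-median, and let $r_1,r_2,r_3\geq0$ satisfy $d(x_i,x_j)\leq r_i+r_j$ for $i\neq j$. Then some $y\in X$ satisfies $d(y,x_i)\leq r_i+\delta/2$ for $i=1,2,3$.
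\end{lemma}

\begin{proof}
Let $t$ be a $\delta$-median and put $e_i=d(t,x_i)-r_i$. Then $e_i+e_j\leq\delta$ for $i\neq j$. If every $e_i$ is at most $\delta/2$, take $y=t$. Otherwise, say $e_1>\delta/2$. Since $e_1-\delta/2\leq d(t,x_1)$, there is a point $y$ at distance $e_1-\delta/2$ from $t$ on a geodesic from $t$ to $x_1$. Then $d(y,x_1)=r_1+\delta/2$, and for $j=2,3$ we have
\[d(y,x_j)\leq r_j+e_j+e_1-\delta/2\leq r_j+\delta/2.\qedhere\]
\end{proof}

\subsection{Rips complexes}
This material is used only in Section~\ref{sec.finite}. For $Y\subseteq X$ and $r\geq0$, let $C^r_j(Y)$ be the free abelian group on the $(j+1)$-tuples of points of $Y$ with diameter at most $r$. We call these tuples \emph{simplices}. With the usual boundary maps and the augmentation to $C^r_{-1}(Y)=\ZZ$, we obtain a chain complex $C^r(Y)$ that computes the reduced homology of the Rips complex. If $Y$ is non-empty and has diameter at most $r$, then $C^r(Y)$ is acyclic.

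The next statement is Brown's criterion \cite{Brown}, in the quasi-isometry invariant form given to it by Alonso \cite{Alonso}.

\begin{prop}\label{prop.brown}
Let $G$ be a finitely presented group acting geometrically on $X$. Suppose that for all $k\geq0$ and $r\geq0$ there is $s\geq r$ such that every $k$-cycle of $C^r(X)$ is a boundary in $C^s(X)$. Then $G$ is of type $F_\infty$.
\end{prop}

\section{Proofs of the results}\label{sec.proofs}

\subsection{Subdividing a grid}\label{sec.subdivide}

\begin{prop}\label{prop.subdivide}
Let $D,\delta\geq0$, and suppose that every triple in $X$ of diameter at most $2(D+\delta)$ has a $\delta$-median. If a loop $\gamma$ is spanned by an $(m,D)$-grid, then it is spanned by a $(2m+1,\;D/2+2\delta)$-grid.
\end{prop}

\begin{proof}
Put
\[h=\frac{D+\delta}{2}\qquad\text{and}\qquad D'=\frac D2+2\delta.\]
Call a point a \emph{midpoint} of a pair $x,y$ if it lies within $h$ of both $x$ and $y$. We begin with a single square, whose points are arranged as follows:
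\[\begin{matrix} e&v&c\\ q&z&u\\ a&p&b\end{matrix}\]

\smallskip
\noindent\textbf{Claim.} \emph{Let $a,b,c,e$ be points with $d(a,b)$, $d(b,c)$, $d(c,e)$ and $d(e,a)$ at most $D$. Let $p$ be a midpoint of $a,b$, and let $q$ be a midpoint of $a,e$. Then there are a midpoint $u$ of $b,c$, a midpoint $v$ of $e,c$, and a point $z$ within $D'$ of each of $p,q,u,v$.}
\smallskip

\begin{proof}[Proof of Claim]
Passing through $a$, $b$ and $e$ respectively, we find
\[d(p,q)\leq 2h,\qquad d(p,c)\leq h+D,\qquad d(q,c)\leq h+D.\]
Apply Lemma~\ref{lem.balls} to $p,q,c$ with radii $h,h,D$. This gives a point $z$ with
\[d(z,p)\leq \frac D2+\delta,\qquad d(z,q)\leq\frac D2+\delta,\qquad d(z,c)\leq D+\frac\delta2.\]
Hence
\[d(z,b)\leq d(z,p)+h\leq D+\frac{3\delta}2.\]
We may therefore apply Lemma~\ref{lem.balls} to $b,c,z$ with radii $D/2$, $D/2$ and $D/2+3\delta/2$. The resulting point $u$ lies within $h$ of $b$ and of $c$, and within $D'$ of $z$. The point $v$ is obtained in the same way from the triple $e,c,z$. All three triples that we used have diameter at most $2(D+\delta)$.
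\end{proof}

Now let $f$ be an $(m,D)$-grid spanning $\gamma\colon[0,\ell]\to X$, with parameters $t_i$, and let $o=\gamma(0)$. We assign a midpoint to every edge of the grid and a centre to every square. To the $i$th edge of the bottom side we assign $\gamma((t_i+t_{i+1})/2)$. To each edge of the left side we assign $o$. Both choices are midpoints.

Go through the squares row by row from the bottom, and from left to right within each row. When a square is reached, its bottom and left edges have been assigned midpoints, while its top and right edges have not. The Claim supplies midpoints for the latter two edges, and a centre.

The old vertices, the midpoints and the centres together define a map $f'\colon\{0,\dots,2m\}^2\to X$. A midpoint is within $h\leq D'$ of the ends of its edge, and within $D'$ of the centres of the adjacent squares. So $f'$ is a $(2m,D')$-grid. Its bottom side runs along $\gamma$ in parameter steps of at most $D/2$, and its left side is constant at $o$.

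The top and right sides of $f'$ need not be constant. However, each of their points is either $o$ or a midpoint of the pair $o,o$, and so lies within $h$ of $o$. Add one row at the top and one column on the right, both with constant value $o$. The result is a $(2m+1,D')$-grid spanning $\gamma$, where the extra bottom vertex has parameter $\ell$.
\end{proof}

\begin{restated}{thm.grid}
Let $X$ be a geodesic $L_\delta$ space. For every integer $j\geq0$, every loop in $X$ of length at most $\ell$ is spanned by a $(2^{j+1}-1,\;2^{-j}\ell+4\delta)$-grid.
\end{restated}

\begin{proof}
For $j=0$ use the constant grid. The inductive step is Proposition~\ref{prop.subdivide}, since
\[2(2^{j+1}-1)+1=2^{j+2}-1\qquad\text{and}\qquad\tfrac12(2^{-j}\ell+4\delta)+2\delta=2^{-j-1}\ell+4\delta.\qedhere\]
\end{proof}

\subsection{Dehn functions}\label{sec.dehn}

\begin{prop}\label{prop.dehn}
Suppose there are constants $A$ and $D$ such that, for all $\ell\geq1$, every loop in $X$ of length at most $\ell$ is spanned by an $(m,D)$-grid with $m\leq A\ell$. Then $X$ satisfies a coarse quadratic isoperimetric inequality. Moreover, every group $G$ acting geometrically on $X$ is finitely presented with at most quadratic Dehn function.
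\end{prop}

\begin{proof}
Given such a grid, map its bottom edges to the corresponding arcs of the loop and all other edges to geodesics. This is a $4D$-filling with $m^2\leq A^2\ell^2$ faces.

For the second assertion, fix $o\in X$ and a finite symmetric generating set $S$ of $G$. Choose $L\geq\max\{1,D\}$ such that $d(o,so)\leq L$ for all $s\in S$, and such that every point of $X$ is within $L$ of $Go$. Choose $K\geq1$ such that $d(o,go)\leq 3L$ implies $|g|_S\leq K$.

Let $w$ be a word of length $n\geq1$ representing the identity, and let $g_0,\dots,g_n\in G$ be the elements represented by its prefixes. There is a $1$-Lipschitz loop $\gamma\colon[0,Ln]\to X$ with $\gamma(iL)=g_io$. Span it by an $(m,D)$-grid $f$ with $m\leq ALn$.

Attach to each vertex $x$ of the grid an element $g_x$ with $d(g_xo,f(x))\leq L$. At $(i,0)$ choose $g_{\lfloor t_i/L\rfloor}$, and on the other three sides choose the identity. For adjacent $x,y$ we have $d(g_xo,g_yo)\leq3L$, so the edge from $x$ to $y$ can be labelled by a word of length at most $K$ representing $g_x^{-1}g_y$.

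Since $t_{i+1}-t_i\leq L$, the indices $\lfloor t_i/L\rfloor$ increase from $0$ to $n$ in steps of $0$ or $1$. We can thus choose the labels so that the bottom side reads $w$ and the other three sides read the empty word. The boundary of each square reads a word of length at most $4K$ representing the identity. Hence $w$ is freely equal to a product of at most $m^2\leq A^2L^2n^2$ conjugates of such words. There are finitely many of these words, and they form the required set of relators.
\end{proof}

\begin{restated}{thm.main}
Every $L_\delta$ group is finitely presented and has at most quadratic Dehn function.
\end{restated}

\begin{proof}
Given $\ell\geq1$, apply Theorem~\ref{thm.grid} with $j$ chosen so that $\ell\leq2^j<2\ell$. This verifies the hypothesis of Proposition~\ref{prop.dehn} with $A=4$ and $D=4\delta+1$.
\end{proof}

\subsection{Unbounded errors}\label{sec.dini}
We prove the two halves of Theorem~\ref{thm.dini} as separate propositions.

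\begin{prop}\label{prop.dini}
If $X$ has median error $\eta$ and $I=\int_1^\infty\eta(r)r^{-2}\,dr$ is finite, then $X$ satisfies the hypothesis of Proposition~\ref{prop.dehn}.
\end{prop}

\begin{proof}
As $\eta$ is non-decreasing, $\eta(r)/r\leq\int_r^\infty\eta(t)t^{-2}\,dt$, and the right-hand side tends to $0$. Choose $D_*\geq1$ such that $\eta(4D)\leq D/8$ whenever $D\geq D_*$. If $1\leq\ell\leq D_*$, then any loop of length at most $\ell$ is spanned by the constant $(1,D_*)$-grid. So let $\ell>D_*$.

Put $D_0=\ell$ and, as long as $D_j>D_*$, put
\[D_{j+1}=\frac{D_j}2+2\eta(4D_j).\]
Then $D_j/2\leq D_{j+1}\leq3D_j/4$, so the sequence stops at an index $J$ with $1/2\leq D_J\leq D_*$. For $j<J$, Proposition~\ref{prop.subdivide} applies with $D=D_j$ and $\delta=\eta(4D_j)$, because $2(D+\delta)\leq4D_j$. Starting from the constant grid, we see that every loop of length at most $\ell$ is spanned by a $(2^{J+1}-1,D_*)$-grid.

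It remains to bound $2^J$. The intervals $[4D_j,16D_j/3]$ for $j<J$ have disjoint interiors. The integral of $\eta(r)r^{-2}$ over the $j$th of them is at least $\eta(4D_j)/(16D_j)$. Therefore
\[2^JD_J=\ell\prod_{j<J}\left(1+\frac{4\eta(4D_j)}{D_j}\right)\leq e^{64I}\ell,\]
and $2^{J+1}\leq4e^{64I}\ell$.
\end{proof}

The counterexample is built from copies of the $\ell^1$ plane. At each of many dyadic scales we slightly inflate the squares of the corresponding grid, while leaving the grid lines unchanged.

\begin{prop}\label{prop.example}
There are a constant $C$ and a geodesic space $X$ with median error $Cr/\log(r+2)$ which satisfies no coarse quadratic isoperimetric inequality.
\end{prop}

\begin{proof}
Write $|\cdot|$ for the $\ell^1$ norm on $\RR^2$, let $\varphi(x)$ be the distance from $x\in\RR$ to $\ZZ$, and put $\epsilon_i=1/(i\log i)$. Let $a$ be a large integer; the implied constants below do not depend on it. As $\sum\epsilon_i$ diverges, we can choose $b$ with
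\[\log a\leq\sum_{i=a}^b\epsilon_i\leq\log a+1.\]
For integers $m\geq0$ define
\[w_m(x,y)=\prod_{\substack{a\leq i\leq b\\ i>m}}\bigl(1+\epsilon_i\varphi(2^{-i}x)\varphi(2^{-i}y)\bigr),\]
and put $w=w_0$. Since $0\leq\varphi\leq1/2$ and $\varphi$ is $1$-Lipschitz, these functions have the following properties.
\begin{enumerate}
\item[(a)] $1\leq w_m\leq w\leq e^{(\log a+1)/4}\leq a/2$.
\item[(b)] $w(x,y)=w_m(x,y)$ whenever $x$ or $y$ lies in $2^m\ZZ$.
\item[(c)] $\log w_m$ is $2^{-\max\{a,m\}}$-Lipschitz for $|\cdot|$.
\item[(d)] $1\leq w_m/w_{m'}\leq\exp\bigl(\sum_{m<i\leq m'}\epsilon_i\bigr)$ for $1\leq m<m'$.
\end{enumerate}
Let $X_a$ be $\RR^2$ with the length metric $d$ given by $w\cdot(|dx|+|dy|)$. It is a proper length space, and hence geodesic.

\smallskip
\noindent\textbf{Claim.} \emph{A triple of diameter $r$ in $X_a$ has an $O(r/\log(r+2))$-median.}
\smallskip

\begin{proof}[Proof of Claim]
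Let $R$ be the $\ell^1$ diameter of the triple, and let $t$ be its coordinatewise median. Then $t$ is an exact median for $|\cdot|$, and is within $\ell^1$ distance $R$ of each point of the triple. Let $p,q$ be any two of these four points.

Suppose first that $R<2^{a/2}$. By (a), both the straight segment and any geodesic from $p$ to $q$ stay within $\ell^1$ distance $aR$ of $t$. By (c), on this region $w=w(t)(1+O(a2^{-a/2}))$. Hence
\[d(p,q)=w(t)\,|p-q|\,\bigl(1+O(a2^{-a/2})\bigr),\]
and $t$ is an $O(r/a)$-median. This suffices, because $r\leq a2^{a/2}$ gives $\log(r+2)=O(a)$.

Now suppose that $R\geq2^{a/2}$. Put $j=\lfloor\log_2R\rfloor$, $k=\lceil2\log_2j\rceil$ and $W=w_{j+k}(t)\geq1$. By (a) we have $w\leq j+1$. So every geodesic from $p$ to $q$ lies in the $\ell^1$ ball $U$ of radius $(j+2)R$ about $t$. We have $jR\,2^{-j-k}=O(1/j)$ and $\sum_{j-k<i\leq j+k}\epsilon_i=O(1/j)$. Thus (c) and (d) show that
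\[w_{j+k}=W(1+O(1/j))\quad\text{and}\quad w_{j-k}=W(1+O(1/j))\qquad\text{on }U.\]
Since $w\geq w_{j+k}$, the first estimate bounds $d(p,q)$ from below by $W|p-q|(1-O(1/j))$.

For an upper bound, move $p$ and $q$ to nearest points of $(2^{j-k}\ZZ)^2$. Each moves by at most $R/j^2$ in the $\ell^1$ norm, and so by $O(R/j)$ in the metric $d$. Join the two new points by a horizontal and a vertical segment. These lie in $U$, and on them $w=w_{j-k}$ by (b). Combining the two bounds, we obtain
\[d(p,q)=W|p-q|+O(WR/j).\]
In particular $WR=O(r)$, and $t$ is an $O(r/j)$-median. This suffices, because $r\leq(j+1)2^{j+1}$ gives $\log(r+2)=O(j)$.
\end{proof}

Let $X$ be the union of the spaces $X_a$, for all large $a$, glued at their origins. If three points lie in three different planes, then the origin is an exact median. Otherwise two of them lie in some $X_a$. If the third lies elsewhere, replace it by the origin. This does not increase the diameter, and a $\delta$-median of the new triple is a $\delta$-median of the old one. The function $r/\log(r+2)$ is increasing, so $X$ has the stated median error.

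Finally, fix $\lambda>0$ and take $a$ so large that $2^{-a}\lambda\leq\log2$. Let $\gamma$ be the boundary of the square $Q=[0,2^b]^2$ in $X_a$. By (b) we have $w=1$ on $\gamma$, so $\gamma$ has length $\ell=4\cdot2^b$. Consider a $\lambda$-filling of $\gamma$ with $N$ faces. After collapsing the other planes to the origin, we may assume that it lies in $X_a$.

Take a face, and a point $p$ in the image of its boundary. By (c) we have $w(p)/2\leq w\leq2w(p)$ within $\ell^1$ distance $\lambda$ of $p$. So the boundary of the face maps into the $\ell^1$ ball $V$ of radius $\lambda/w(p)$ about $p$, and $\int_Vw^2\leq8\lambda^2$. The sets $V$ are convex, so the filling extends to a continuous map from the disc into their union. The boundary of this disc winds once around $Q$, so the sets $V$ cover $Q$. Hence
\[\int_Qw^2\leq8\lambda^2N.\]

On the other hand, $\varphi(2^{-i}x)\varphi(2^{-i}y)$ has mean $1/16$ on $Q$ for each $i\leq b$. Since $\log(1+u)\geq u/2$ on $[0,1]$, the mean of $\log w$ on $Q$ is at least $(\log a)/32$. Jensen's inequality gives $\int_Qw^2\geq4^ba^{1/16}$, and so
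\[N\geq\frac{a^{1/16}}{128\lambda^2}\,\ell^2.\]
As $a$ is arbitrarily large, no quadratic inequality holds for $\lambda$-fillings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.dini}]
Part (1) follows from Propositions~\ref{prop.dini} and~\ref{prop.dehn}. Part (2) is Proposition~\ref{prop.example}.
\end{proof}

\subsection{Finiteness properties}\label{sec.finite}
In this subsection $X$ is $L_\delta$. As in Rips' argument for hyperbolic groups \cite{Gromov}, we push cycles towards a basepoint. The next lemma lets us enclose several balls in a single one which reaches only slightly further from the basepoint.

\begin{lemma}\label{lem.merge}
For all $m\geq1$ and $\Lambda\geq0$ there is $\Lambda'=\Lambda'(m,\Lambda,\delta)$ with the following property. Let $o,v,x_1,\dots,x_m\in X$ and $\rho_1,\dots,\rho_m\geq0$ satisfy
\[d(o,x_i)+\rho_i\leq H\qquad\text{and}\qquad d(v,x_i)+\rho_i\leq\Lambda\]
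for all $i$. Then there are $x\in X$ and $\rho\geq0$ such that $B(x,\rho)$ contains every $B(x_i,\rho_i)$, and
\[d(o,x)+\rho\leq H+(m-1)\delta,\qquad d(v,x)+\rho\leq\Lambda'.\]
\end{lemma}

\begin{proof}
By induction it is enough to treat $m=2$. Let $x$ be a $\delta$-median of $x_1,x_2,o$, and let $\rho$ be the larger of the two numbers $d(x,x_i)+\rho_i$. Then $B(x,\rho)$ contains both balls. For the index $i$ that realises $\rho$,
\[d(o,x)+\rho=d(o,x)+d(x,x_i)+\rho_i\leq d(o,x_i)+\delta+\rho_i\leq H+\delta.\]
Moreover, $d(x,x_i)\leq d(x_1,x_2)+\delta\leq2\Lambda+\delta$. Therefore
\[d(v,x)+\rho\leq d(v,x_i)+\rho_i+2d(x,x_i)\leq5\Lambda+2\delta.\qedhere\]
\end{proof}

\begin{prop}\label{prop.acyclic}
For all $k\geq0$ and $r\geq0$ there is $s_k(r)\geq r$ such that, for every ball $B$ in $X$, each $k$-cycle of $C^r(B)$ is a boundary in $C^{s_k(r)}(B)$.
\end{prop}

\begin{proof}
We use induction on $k$. Every point of a ball is joined to the centre by a geodesic inside the ball, so we may take $s_0(r)=\max\{r,1\}$.

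Let $k\geq1$. Put $r_0=0$ and $r_j=s_{j-1}(r_{j-1})$ for $1\leq j\leq k$, and put $R=k(k+1)\delta/2+1$. None of these numbers depends on $r$, so after increasing $r$ we may assume that $r\geq r_k$.

Let $B=B(o,n)$ with $n\geq R$. To each simplex $\sigma$ of $C^r(B)$ of dimension $j\leq k$ we assign a ball $B_\sigma=B(x_\sigma,\rho_\sigma)$ and a chain $\phi(\sigma)\in C^{r_j}_j(B_\sigma)$. Taking $\phi$ to be the identity in degree $-1$, we require the following.
\begin{enumerate}
\item[(i)] $\partial\phi(\sigma)=\phi(\partial\sigma)$, and $B_\tau\subseteq B_\sigma$ for every face $\tau$ of $\sigma$.
\item[(ii)] $d(o,x_\sigma)+\rho_\sigma\leq n-R+j(j+1)\delta/2$.
\item[(iii)] $d(v,x_\sigma)+\rho_\sigma\leq\Lambda_j$ for every vertex $v$ of $\sigma$, where $\Lambda_j$ depends only on $j,r,R$ and $\delta$.
\end{enumerate}

For a vertex $v$, let $x_v$ be the point at distance $\min\{R,d(v,o)\}$ from $v$ on a geodesic to $o$. Put $\rho_v=0$, $\phi(v)=x_v$ and $\Lambda_0=R$.

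If $j\geq1$, fix a vertex $v$ of $\sigma$. Apply Lemma~\ref{lem.merge} to the balls of the $j+1$ faces of $\sigma$ of dimension $j-1$, with $\Lambda=\Lambda_{j-1}+r$. We obtain a ball $B_\sigma$ that contains them all, satisfies (ii), and satisfies (iii) with $\Lambda_j=\Lambda'+r$. The chain $\phi(\partial\sigma)$ is a $(j-1)$-cycle of $C^{r_{j-1}}(B_\sigma)$. By the inductive hypothesis it is the boundary of a chain in $C^{r_j}(B_\sigma)$, which we take to be $\phi(\sigma)$.

By (ii) and the choice of $R$, every $B_\sigma$ lies in $B(o,n-1)$. Since $r_k\leq r$, the map $\phi$ sends $k$-cycles of $C^r(B)$ to $k$-cycles of $C^r(B(o,n-1))$.

Put $\Lambda_*=\max_{j\leq k}\Lambda_j$ and $s=r+2\Lambda_*$. Let $N(\sigma)$ be the set of points of $B$ within $\Lambda_*$ of some vertex of $\sigma$. This set supports both $\sigma$ and $\phi(\sigma)$, contains $N(\tau)$ for every face $\tau$, and has diameter at most $s$. As $C^s(N(\sigma))$ is acyclic, we can choose chains $P(\sigma)\in C^s(N(\sigma))$, by induction on dimension, with
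\[\partial P(\sigma)=\sigma-\phi(\sigma)-P(\partial\sigma),\]
where $P=0$ in degree $-1$. For a $k$-cycle $z$ this gives $z-\phi(z)=\partial P(z)$.

So every $k$-cycle of $C^r(B(o,n))$ is homologous in $C^s(B(o,n))$ to a $k$-cycle of $C^r(B(o,n-1))$, and $s$ depends on neither $o$ nor $n$. Repeat this until the radius is less than $R$. A ball of radius less than $R$ has diameter at most $2R\leq s$, so every cycle in it is a boundary at scale $s$. We may therefore take $s_k(r)=s$.
\end{proof}

\begin{restated}{thm.finiteness}
Every $L_\delta$ group is of type $F_\infty$.
\end{restated}

\begin{proof}
The group is finitely presented by Theorem~\ref{thm.main}. Every chain in $C^r(X)$ is supported in some ball, so Proposition~\ref{prop.acyclic} verifies the hypothesis of Proposition~\ref{prop.brown}.
\end{proof}

Theorems~\ref{thm.main} and~\ref{thm.finiteness} would both follow from the existence of a quasigeodesic bounded combing. Our argument does not produce one, since the choices in Proposition~\ref{prop.subdivide} are made for one loop at a time.

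\begin{question}
Does every $L_\delta$ group admit a quasigeodesic bounded combing?
\end{question}

\end{document}
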